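\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}

\title{A simpler forcing for square with small conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eskew's theorem that, when $\kappa^{<\kappa}=\kappa$, some $\kappa$-strategically closed poset with the $\kappa^+$-c.c.\ adds a $\square_\kappa$-sequence. Our conditions treat all cofinalities alike, and lower bounds are given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

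For an infinite cardinal $\kappa$, Jensen's principle $\square_\kappa$ \cite{jensen} says that one can assign a set $C_\alpha$ to each limit ordinal $\alpha<\kappa^+$ so that:
\begin{enumerate}[(1)]
\item $C_\alpha$ is club in $\alpha$, and $\ot(C_\alpha)\leq\kappa$.
\item $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma$ is a limit point of $C_\alpha$.
\end{enumerate}
The usual way to force this, also due to Jensen, is by initial segments. To preserve saturated ideals or instances of Chang's Conjecture, one would rather have a forcing with the $\kappa^+$-c.c.

Shelah and Stanley \cite{shelah-stanley} found a countably closed one for $\kappa=\omega_1$ under CH. For larger $\kappa=\kappa^{<\kappa}$, unpublished work of Foreman and Magidor, reported in \cite{hry}, gives a $\kappa$-closed, $\kappa^+$-c.c.\ forcing for Baumgartner's weakening of $\square_\kappa$. There are also less direct routes to the full principle. Velleman \cite{velleman} derives it from a simplified morass with linear limits, and Hayut, Rinot, and You \cite{hry} force it with a Suslin tree built from a diamond sequence. Recently, Eskew \cite{eskew} proved the following by a direct construction.

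\begin{theorem}[Eskew]\label{main}
Assume $\kappa^{<\kappa}=\kappa$. Then $\square_\kappa$ is forced by a $\kappa$-strategically closed, $\kappa^+$-c.c.\ poset. This poset is still $\kappa^+$-c.c.\ in every outer model where $\kappa$ and $\kappa^+$ are still regular.
\end{theorem}

Most of the work in \cite{eskew} goes into strategic closure. Player II prepares for limit rounds by narrowing gaps at successor rounds. At a limit round, the coordinates fall into three classes, and the clubs for the third class are recovered from the history of the game, with auxiliary parameters that make them cohere with II's earlier moves.

We prove Theorem~\ref{main} with a different poset, for which none of this is needed. The main change is to require that the set $c_\alpha$ which a condition attaches to $\alpha$ reach as high as \emph{the part of the condition's domain below $\alpha$}, whatever the cofinality of $\alpha$. A point that appears at a limit stage can then copy the set attached to the next old point above it. We do not require $c_\alpha$ to be closed, so nothing has to be repaired afterwards. To ensure that there always is a next point, Player II keeps a private coordinate at $\kappa^+$.

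From \cite{eskew} we keep the use of small closed domains, and of restriction maps to get the chain condition. The private coordinate adapts the well-known fact that Jensen's forcing followed by its threading forcing has a dense closed subset; see \cite{cfm} or \cite[Section 5]{localsat}. No result of these papers is used in the proof of Theorem~\ref{main}.

\section{The poset and its properties}

Fix an infinite cardinal $\kappa=\kappa^{<\kappa}$, which is necessarily regular. For a set of ordinals $X$, let $\lim(X)=\{\gamma>0:\sup(X\cap\gamma)=\gamma\}$, where $\sup\emptyset=0$. We call $X$ \emph{closed} if $\lim(X)\subseteq X$, so a nonempty closed set has a maximum. We write $X\sqsubseteq Y$ if $X$ is an initial segment of $Y$, possibly all of it. We will often use that if $X\sqsubseteq Y$ and $\gamma\leq\sup X$, then $X\cap\gamma=Y\cap\gamma$.

An \emph{approximation} is a sequence $p=\la c^p_\alpha:\alpha\in d^p\ra$ such that:
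\begin{enumerate}[(C1)]
\item $d^p$ is a closed subset of $\kappa^+\cup\{\kappa^+\}$ of size $<\kappa$.
\item For $\alpha\in d^p$, we have $c^p_\alpha\subseteq d^p\cap\alpha$ and $\sup c^p_\alpha=\sup(d^p\cap\alpha)$.
\item For $\alpha\in d^p$ and $\gamma\in\lim(c^p_\alpha)$, we have $c^p_\gamma=c^p_\alpha\cap\gamma$.
\end{enumerate}
In (C3), $\gamma$ belongs to $d^p$ by (C1) and (C2). Let $q\leq p$ mean that $d^p\subseteq d^q$ and $c^p_\alpha\sqsubseteq c^q_\alpha$ for all $\alpha\in d^p$. We divide the approximations into two posets,
\[
\bbP=\{p:\kappa^+\notin d^p\}\qquad\text{and}\qquad\bbQ=\{p:\kappa^+\in d^p\}.
\]
We will force with $\bbP$, and use $\bbQ$ only to describe Player II's strategy.

For $\delta\leq\kappa^+$, let $\bbP_\delta$ be the set of approximations with domain contained in $\delta$. If $p$ is an approximation and $\delta\notin\lim(d^p)$, then the restriction $p\rest\delta$ belongs to $\bbP_\delta$, and $p\leq p\rest\delta$.

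\begin{lemma}\label{glue}
Let $p$ be an approximation, let $\delta\leq\kappa^+$ with $\delta\notin\lim(d^p)$, and let $q\in\bbP_\delta$ with $q\leq p\rest\delta$. Then there is an approximation $r\leq p,q$ such that $d^r=d^p\cup d^q$ and $r\rest\delta=q$.
\end{lemma}

\begin{proof}
If $q$ is empty, take $r=p$, and if $d^p\subseteq\delta$, take $r=q$. Otherwise, let $\beta=\min(d^p\setminus\delta)$. Let $r$ agree with $q$ below $\beta$ and with $p$ above $\beta$, and put
\[
c^r_\beta=c^p_\beta\cup\{\max d^q\}.
\]
This end-extends $c^p_\beta$, because $c^p_\beta\subseteq d^p\cap\delta\subseteq d^q$. So we only have to see that $r$ is an approximation.

(C1) is clear, and (C2) and (C3) are inherited from $q$ below $\beta$. (C2) holds at $\beta$ by construction, and at $\alpha>\beta$ because $\sup(d^r\cap\alpha)=\sup(d^p\cap\alpha)$. For (C3), let $\alpha\geq\beta$ and $\gamma\in\lim(c^r_\alpha)=\lim(c^p_\alpha)$. The set $c^p_\gamma=c^p_\alpha\cap\gamma$ is unbounded in $\gamma$, so end-extending $c^p_\gamma$ or $c^p_\alpha$ adds nothing below $\gamma$. Hence $c^r_\gamma=c^r_\alpha\cap\gamma$.
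\end{proof}

The next lemma will be applied both to descending sequences and to the generic filter.

\begin{lemma}\label{union}
Let $F$ be a downward directed set of approximations. Put $D=\bigcup_{p\in F}d^p$, and for $\alpha\in D$, put $u_\alpha=\bigcup\{c^p_\alpha:p\in F,\ \alpha\in d^p\}$. Then for each $\alpha\in D$:
\begin{enumerate}[(a)]
\item $c^p_\alpha\sqsubseteq u_\alpha$ whenever $p\in F$ and $\alpha\in d^p$.
\item $u_\alpha\subseteq D\cap\alpha$ and $\sup u_\alpha=\sup(D\cap\alpha)$.
\item If $\gamma\in\lim(u_\alpha)$ and $D$ meets $[\gamma,\alpha)$, then $\gamma\in D$ and $u_\gamma=u_\alpha\cap\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By directedness, the sets $c^p_\alpha$ form a $\sqsubseteq$-chain, which gives (a). Also, any two points of $D$ lie in a common $d^p$, so (b) follows from (C2).

For (c), take $p\in F$ such that $d^p$ contains $\alpha$ and meets $[\gamma,\alpha)$. For every $q\leq p$ in $F$, (C2) gives $\sup c^q_\alpha\geq\gamma$, so $c^q_\alpha\cap\gamma=u_\alpha\cap\gamma$ by (a). Thus $\gamma\in\lim(c^q_\alpha)\subseteq d^q$, and $c^q_\gamma=u_\alpha\cap\gamma$ by (C3). By directedness, $u_\gamma$ is the union of these $c^q_\gamma$.
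\end{proof}

\begin{lemma}\label{closed}
Every descending sequence in $\bbQ$ of length $<\kappa$ has a lower bound in $\bbQ$.
\end{lemma}

\begin{proof}
Given a nonempty such sequence, form $D$ and the sets $u_\alpha$ as in Lemma~\ref{union}. Since $\kappa$ is regular, $d=D\cup\lim(D)$ satisfies (C1). For $\alpha\in d$, define
\[
c_\alpha=u_{\alpha^*},\qquad\text{where }\alpha^*=\min(D\setminus\alpha).
\]
Here $\alpha^*$ exists because $\kappa^+\in D$. As $D\cap\alpha^*=D\cap\alpha$, Lemma~\ref{union}(b) gives $c_\alpha\subseteq D\cap\alpha$ and $\sup c_\alpha=\sup(D\cap\alpha)=\sup(d\cap\alpha)$. This is (C2).

For (C3), let $\gamma\in\lim(c_\alpha)$, so that $\gamma\in d$ and $\gamma^*\leq\alpha^*$. If $\gamma^*=\alpha^*$, then $c_\alpha=c_\gamma\subseteq\gamma$, and we are done. If $\gamma^*<\alpha^*$, then $D$ meets $[\gamma,\alpha^*)$, so Lemma~\ref{union}(c) gives $\gamma\in D$ and $c_\gamma=u_\gamma=c_\alpha\cap\gamma$.

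Thus $\la c_\alpha:\alpha\in d\ra\in\bbQ$. Since $c_\alpha=u_\alpha$ for $\alpha\in D$, it is a lower bound by Lemma~\ref{union}(a).
\end{proof}

Recall the game that defines $\kappa$-strategic closure. The players build a descending sequence $\la p_i:0<i<\kappa\ra$, where Player I chooses $p_i$ for odd $i$, and Player II for even $i$, including limits. The poset is \emph{$\kappa$-strategically closed} if II has a strategy that always provides a legal move.

\begin{lemma}\label{strategy}
Player II has such a strategy for $\bbP$.
\end{lemma}

\begin{proof}
Alongside the play, II builds a descending sequence of $r_i\in\bbQ$ with $r_i\rest\kappa^+=p_i$, starting from $p_0=\emptyset$ and $r_0=\{\la\kappa^+,\emptyset\ra\}$. At successor rounds, II may make any legal move. Once either player has chosen $p_{i+1}\leq p_i$, Lemma~\ref{glue} with $\delta=\kappa^+$ supplies $r_{i+1}\leq r_i$. At a limit round $j<\kappa$, II takes a lower bound $r_j$ of $\la r_i:i<j\ra$ from Lemma~\ref{closed} and plays $p_j=r_j\rest\kappa^+$.
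\end{proof}

\begin{lemma}\label{cc}
$\bbP$ is $\kappa^+$-c.c.\ in $V$, and in every outer model $W$ in which $\kappa$ and $(\kappa^+)^V$ are regular.
\end{lemma}

\begin{proof}
Work in $W$, which may be $V$, and note that it has the same $\kappa^+$. Let $\la p_\delta:\delta<\kappa^+\ra$ be a sequence in $\bbP$. The ordinals $\delta<\kappa^+$ of cofinality $\kappa$ form a stationary set, and for each of them, $d^{p_\delta}\cap\delta$ is bounded in $\delta$. By Fodor's Lemma, there is $\eta<\kappa^+$ such that $p_\delta\rest\delta\in\bbP_\eta$ for stationarily many of them. Since $\kappa^{<\kappa}=\kappa$ in $V$, we have $|\bbP_\eta|\leq\kappa$ in $V$, and hence in $W$. So $p_\delta\rest\delta$ takes one value $s$ for unboundedly many of these $\delta$. Choose two of them, $\delta<\varepsilon$, with $d^{p_\delta}\subseteq\varepsilon$. Then $p_\delta\leq s=p_\varepsilon\rest\varepsilon$, and Lemma~\ref{glue}, applied in $V$, gives a common extension of $p_\delta$ and $p_\varepsilon$ in $\bbP$.
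\end{proof}

\begin{lemma}\label{square}
$\bbP$ forces $\square_\kappa$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{strategy} and~\ref{cc}, $\bbP$ preserves cardinals. For each $\gamma<\kappa^+$, the conditions with $\gamma$ in their domain are dense. Indeed, if $\gamma\notin d^p$, then $d^p\cap\gamma$ is closed. Extend $p\rest\gamma$ to $q\in\bbP_{\gamma+1}$ by setting $c^q_\gamma=\{\max(d^p\cap\gamma)\}$, or $c^q_\gamma=\emptyset$ if $d^p\cap\gamma$ is empty, and apply Lemma~\ref{glue} with $\delta=\gamma+1$.

Now apply Lemma~\ref{union} to a generic filter $G$, for which $D=\kappa^+$. For each limit $\alpha<\kappa^+$, we get that $u_\alpha$ is unbounded in $\alpha$, and that $u_\gamma=u_\alpha\cap\gamma$ for all $\gamma\in\lim(u_\alpha)\cap\alpha$. Let
\[
C_\alpha=u_\alpha\cup(\lim(u_\alpha)\cap\alpha).
\]
This is a club in $\alpha$ with the same limit points as $u_\alpha$, so $C_\gamma=C_\alpha\cap\gamma$ at each of these limit points $\gamma$.

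Finally, given $\gamma<\alpha$, take $p\in G$ with $\gamma,\alpha\in d^p$. Then $\sup c^p_\alpha\geq\gamma$, so $u_\alpha\cap\gamma\subseteq c^p_\alpha\subseteq d^p$. As $d^p$ is closed, $C_\alpha\cap\gamma\subseteq d^p$. Thus every proper initial segment of $C_\alpha$ has size $<\kappa$, and $\ot(C_\alpha)\leq\kappa$.
\end{proof}

Lemmas~\ref{strategy}, \ref{cc}, and~\ref{square} together prove Theorem~\ref{main}. Since the strategy puts no constraint on the first $\omega$ rounds, $\bbP$ is also countably closed when $\kappa>\omega$. The case $\kappa=\omega_1$ therefore recovers the theorem of Shelah and Stanley.

\section{Layering and generic large cardinals}

The applications in \cite{eskew} are derived from a structural form of the chain condition. We record that our poset has it too.

\begin{prop}
If $\delta<\kappa^+$ has cofinality $\kappa$, then $\bbP_\delta=\bigcup_{\eta<\delta}\bbP_\eta$, and this is a regular suborder of $\bbP$ of size $\kappa$.
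\end{prop}

\begin{proof}
For $p\in\bbP$, the set $d^p\cap\delta$ is bounded in $\delta$. This gives the equality, and the size follows from $\kappa^{<\kappa}=\kappa$. Restriction to $\delta$ preserves the order and fixes $\bbP_\delta$ pointwise, so members of $\bbP_\delta$ that are compatible in $\bbP$ are compatible in $\bbP_\delta$. If $A$ is a maximal antichain of $\bbP_\delta$ and $p\in\bbP$, take $q\in\bbP_\delta$ below both $p\rest\delta$ and some $a\in A$. By Lemma~\ref{glue}, $p$ is compatible with $q$, and hence with $a$.
\end{proof}

In the language of \cite{localsat}, $\bbP$ is therefore $(\kappa^+\cap\cof(\kappa))$-layered. Eskew's arguments for preserving saturated ideals and instances of Chang's Conjecture \cite[Section 3]{eskew} use only this property and Theorem~\ref{main}, so they apply to $\bbP$ unchanged.

\end{document}
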